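# Graham's interval count problem is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval count of an interval graph or interval order is the least number of distinct lengths in an interval representation. We prove that deciding whether it is at most $k$ is NP-complete for every fixed $k\ge2$, for both graphs and orders. Unless P = NP, it cannot be approximated within any constant factor. We also classify the problem with two prescribed lengths $1$ and $\rho$, for every rational $\rho>1$: it is polynomial if $\rho$ is an integer and NP-complete otherwise.

## 1. Introduction

A *representation* of an interval order $P$ assigns a closed interval $[\ell(v),r(v)]$ to each element so that $u\prec v$ if and only if $r(u)<\ell(v)$. The intersection graph $G(P)$ of these intervals is an interval graph. The *interval count* $\mathrm{IC}$ of an interval order or graph is the least number of distinct lengths in one of its representations. Clearly $\mathrm{IC}(G(P))\le \mathrm{IC}(P)$.

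Interval graphs have efficient algorithms and explicit obstructions. Lekkerkerker and Boland [13] found their forbidden induced subgraphs. Klavík and Saumell [11] found the obstructions when some intervals are pre-drawn, and obtained a certifying algorithm. Interval count one is equally well understood [15, 16].

The interval count was introduced by Graham; see [12, 7]. The complexity of deciding $\mathrm{IC}\le k$ has remained open for every $k\ge 2$ for over forty years. It is stated as open for graphs in [10] and for orders in [1]; see also [2].

### Previous results

- Fishburn [7, Chapter 9] showed that the interval count is not bounded in terms of the depth of nesting.
- Polynomial algorithms are known for special graph classes [5] and for the lengths $\{0,1\}$ [17, 4].
- The two-length problem is polynomial when the partition into short and long intervals is given and both parts induce connected graphs [9].
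- Boyadzhiyska, Isaak and Trenk [4] handled orders with lengths $\{1,2\}$ when every element's length is prescribed.
- Biró, Kézdy and Lehel [1] proved that an interval order of height three has $\mathrm{IC}\le2$ if and only if its nesting depth is at most two.
- Hardness was known with additional input: when every vertex has a prescribed length (Pe'er and Shamir [14]), or, for two lengths, when some intervals are pre-drawn (Klavík, Otachi and Šejnoha [10]).

### New results

**Theorem 1.** For every fixed $k\ge2$, deciding whether $\mathrm{IC}\le k$ is NP-complete, both for interval graphs and for interval orders. For $k=2$ this holds even if the input comes with a representation using only the lengths $6,7,8$.

**Theorem 2.** The following hold even for interval orders of height at most three, and for interval graphs covered by three cliques.

(a) For every fixed $k\ge3$, deciding whether $\mathrm{IC}\le k$ is NP-complete.

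(b) Unless P = NP, no polynomial-time algorithm approximates $\mathrm{IC}$ within a constant factor.

(c) Under the Exponential Time Hypothesis [8], there is $\varepsilon>0$ such that no polynomial-time algorithm approximates $\mathrm{IC}$ within a factor $n^{\varepsilon/\log\log n}$ on $n$-element inputs.

For orders, (a) is sharp by [1].

**Theorem 3.** Fix a rational $\rho>1$. Deciding whether an interval graph, or an interval order, has a representation with all lengths in $\{1,\rho\}$ is polynomial if $\rho$ is an integer and NP-complete otherwise.

Theorem 1 also rules out a certifying obstruction theory like those of [13, 11]. Suppose that, for some $k\ge2$, the interval graphs with $\mathrm{IC}>k$ were exactly those with an induced subgraph in a class belonging to NP. Then NP = coNP.

**The idea.** In a representation with two lengths, suitable chains of intervals act as rigid wires. If two wires never have nearby endpoints, their small displacements can be ordered either way without changing the interval order. We add switch intervals that may be short or long. Each of the two choices forces one comparison between displacements, and such choices encode 3-SAT.

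## 2. Conventions

Lengthening all intervals by the same small amount changes neither the order nor the number of lengths. So lengths may be assumed positive.

Number the intervals $I_1,I_2,\dots$ by nondecreasing left endpoint, and translate $I_i$ by $-i\eta$. For small $\eta>0$, this preserves the interval order and all lengths, and makes all endpoints distinct. We call this *breaking ties*. The resulting linear order of endpoints depends only on their original weak order and on the numbering.

All decision problems above are in NP. Guess the order of the endpoints and the length class of each interval, and solve the resulting linear system.

## 3. The reduction

Let $\Phi$ be a formula with $m$ clauses of three literals each. Number the literal occurrences $1,\dots,3m$, with those of each clause consecutive.

### 3.1 Wires and demands

Each variable $x$ has two *wires* $U_x,V_x$. Each clause $C$ has three wires $C_0,C_1,C_2$, and we put $C_3=C_0$. The wires of one variable or one clause form a *group*. Number the groups $1,\dots,\gamma$.

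Each occurrence $j$ has two *positions*, $S_j$ and $L_j$. A position has a left wire, a right wire and a *demand*:

| Position | Left wire | Right wire | Demand |
|---|---|---|---|
| $S_j$, for $j$ an occurrence of $x$ | $U_x$ | $V_x$ | $V_x<U_x$ |
| $S_j$, for $j$ an occurrence of $\neg x$ | $V_x$ | $U_x$ | $U_x<V_x$ |
| $L_j$, for $j$ the $i$-th occurrence in $C$ | $C_{i-1}$ | $C_i$ | $C_{i-1}<C_i$ |

Thus $S_j$ demands "right < left" and $L_j$ demands "left < right".

**Lemma 4.** $\Phi$ is satisfiable if and only if one can assign real numbers to the wires, and choose one of $S_j,L_j$ for every $j$, so that all chosen demands hold. In that case the numbers within each group can be taken to be distinct elements of $\{1,2,3\}$.

*Proof.* Given the numbers and choices, let $x$ be true if and only if $V_x<U_x$. The three $L$-demands of a clause form a cycle. So some $S_j$ is chosen in each clause, and its literal is true.

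Conversely, order $U_x,V_x$ according to a satisfying assignment. In each clause choose $S_j$ for one true occurrence and $L_j$ for the other two. Those two $L$-demands can be met simultaneously. ∎

### 3.2 Layouts

Let $0<a<b$ be multiples of $20$ with $b\ne3a$, and put $d=b-a$.

A *step* is an interval of length $a$ (*short*) or $b$ (*long*) whose ends are multiples of $10$. Two steps are *linked* if the right end of one is the left end of the other.

A *layout* realizes each wire as a finite set of steps that is connected under linking. The ends of these steps are the *nodes* of the wire. The layout also assigns a *centre* $z_j$ to each occurrence. Centres are multiples of $10$ and are at least $10b$ apart. The positions are realized as
$$S_j=[z_j-a/2,\;z_j+a/2],\qquad L_j=[z_j-b/2,\;z_j+b/2].$$
The closed intervals $[z_j-b/2,z_j-a/2]$ and $[z_j+a/2,z_j+b/2]$ are *windows*. We require four conditions.

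- **(L1)** Different wires of the same group have no common node.
- **(L2)** For every position $Q$, its left wire has a step ending at $\ell(Q)$, and its right wire has a step beginning at $r(Q)$.
- **(L3)** No node lies in the interior of a window.
- **(L4)** Each end of $L_j$ is a node only of the wire specified in (L2). Any further wire with a node at $\ell(S_j)$ belongs to a later group than the wires of $S_j$. Any further wire with a node at $r(S_j)$ belongs to an earlier group.

By (L4), no step of a wire equals a position. We construct layouts in Sections 4 and 6.1. For now, fix one.

### 3.3 The interval order

Let $\mathcal F$ be the family consisting of the following three kinds of intervals, and let $P$ be its interval order.

**Background.** Choose multiples $N_0<N_1$ of $70$ so that all nodes lie in $[N_0+10b,N_1-10b]$. An integer in $[N_0,N_1]$ is *clear* if it lies in no window. Include every interval of length $a$ or $b$ whose ends are both clear integers.

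**Copies of steps.** Within each group, give the wires distinct *ranks* in $\{1,2,3\}$ arbitrarily. Put $\kappa=1/(4\gamma)$. A wire $W$ in group $g$ has *offset*
$$o(W)=(4g-4+\mathrm{rank}(W))\,\kappa .$$
List its steps as $e_0,e_1,\dots$ so that each step after the first is linked to an earlier one. Include the translates
$$e_i^{\pm}=e_i+o(W)\pm i\eta ,$$
where $e_0^+=e_0^-$ is a single interval. Here $\eta>0$ is chosen so that $i\eta<\kappa/2$ for all indices $i$ that occur. The endpoints arising from a node $p$ lie in $(p,p+1)$; we say that they are *at* $p$.

**Switches.** For every $j$, include an interval $v_j$ whose ends are the midpoints of the two windows of $j$.

The family $\mathcal F$ uses the three lengths $a$, $(a+b)/2$ and $b$.

**Lemma 5.** If $\Phi$ is satisfiable, then $P$ has a representation with lengths $a$ and $b$ whose endpoints have the same weak order as in $\mathcal F$.

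*Proof.* Replace the ranks by the numbers from Lemma 4, and move the copies accordingly. Replace $v_j$ by its chosen position, translated by the mean of the offsets of that position's two wires. Only the lengths $a$ and $b$ remain.

By (L1), each group has at most one wire at any node. The endpoints of copies at a node are therefore ordered first by group and then by the signed index $\pm i$. This does not depend on the ranks. So the order of all non-switch endpoints is unchanged.

Put $p=\ell(L_j)$ and $q=\ell(S_j)$. By (L3), the only non-switch endpoints in $[p,q+1)$ are those at $p$ and those at $q$. In $\mathcal F$, the point $\ell(v_j)$ lies in $[p,q+1)$ between these two sets. It still does after the change:

- If $L_j$ is chosen, then $\ell(v_j)\in(p,p+1)$. The left wire has the smaller of the two offsets, so $\ell(v_j)$ follows its endpoints at $p$. By (L4), there are no others at $p$.
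- If $S_j$ is chosen, then $\ell(v_j)\in(q,q+1)$. The left wire has the larger offset, so $\ell(v_j)$ precedes its endpoints at $q$. It also precedes those of later groups, and by (L4) there are no others.

The argument for $r(v_j)$ is symmetric. ∎

### 3.4 The background forces the lengths of the copies

Call an integer a *start* if it is the left end of a background interval, and a *finish* if it is the right end of one.

Suppose that a clear integer $p\le N_1-a$ is not a start. Then $p+a$ and $p+b$ both lie in windows. A window has length $d/2<d$, so these are the two different windows of one occurrence $j$. Hence
$$p\in z_j+Z,\qquad Z=[-b/2-a,\,-3a/2]\cap[a/2-b,\,-b/2]. \tag{1}$$
Symmetrically, a clear integer $p\ge N_0+a$ that is not a finish lies in some $z_j-Z$.

**Lemma 6.** In every representation of $P$, each copy of a short step is strictly shorter than some interval, and each copy of a long step is strictly longer than some interval.

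*Proof.* Suppose that $I,J\in\mathcal F$, a finish $f$ and a start $s$ satisfy
$$\ell(J)\le f<\ell(I),\qquad r(I)<s\le r(J). \tag{2}$$
An interval ending at $f$ precedes $I$ but not $J$. An interval beginning at $s$ follows $I$ but not $J$. So $I$ lies strictly inside $J$ in every representation of $P$.

Fix a step $e$ of a wire. Translate so that the centre nearest to its midpoint is $0$. We will use only that a copy is displaced from $e$ by less than $1$ in absolute value. By reflection we may therefore assume that the midpoint of $e$ is at most $0$.

All points considered below are within $3b$ of that midpoint, so other windows and $N_0,N_1$ play no role. Thus clear integers below $b/2$ are finishes, and clear integers outside $Z$ are starts. Put $x=\ell(e)$.

*Claim: there is a start $s^*\in[x+a+5,\,x+b-5]$.*

The union of $Z$ and the two windows consists of disjoint closed intervals whose ends are multiples of $10$. Each has length less than $d$:

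- If $b>3a$, then $Z$ and the left window lie in $[-b/2-a,-a/2]$, which has length $a+d/2<d$.
- If $b<3a$, then $Z$ is empty or lies in $[a/2-b,-3a/2]$. That interval misses the windows and has length $b-2a<d$.

So the union does not cover $[x+a,x+b]$, and it misses a point of that interval congruent to $5$ modulo $10$. This proves the claim.

*Short steps.* We have $x\le-a/2$. Since $e$ is not a position, (L3) gives $x\le-b/2$. Then $s^*-b\le x-5$ is clear and is a finish. So (2) holds with $I$ the copy, $J=[s^*-b,s^*]$, $f=s^*-b$ and $s=s^*$.

*Long steps.* Since $e$ is not a position, $x\le-b/2-10$. By (L3), $x+b\le a/2$. Let $J$ be the copy and let $f=x+1$.

If $x+a<-b/2$, then (2) holds with the background interval $I=[x+2,x+a+2]$ and $s=s^*$.

Otherwise $d=(x+b)-(x+a)\le a/2+b/2$, so $b<3a$. Also $x+b\ge b/2-a>-a/2$. Put $y=\max(x,-3a/2)$. Then $y$ is a multiple of $10$, and
$$x\le y<-b/2,\qquad -a/2\le y+a<x+b\le a/2 .$$
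So $I=[y+2,y+a+2]$ is a background interval, $s=y+a+5$ is a start, and (2) holds. ∎

### 3.5 Soundness

The layout is *compatible with* $(\alpha,\beta)$ if there is a real function $\lambda$ on the nodes with the following property. For every position or wire step $[p,q]$,
$$\lambda(q)-\lambda(p)=\begin{cases}\alpha&\text{if }q-p=a,\\ \beta&\text{if }q-p=b.\end{cases}$$
Every layout is compatible with $(a,b)$, by taking $\lambda$ to be the identity.

**Lemma 7.** Suppose that $P$ has a representation with lengths in $\{\alpha,\beta\}$, where $0<\alpha<\beta$, and that the layout is compatible with $(\alpha,\beta)$. Then $\Phi$ is satisfiable.

*Proof.* Break ties, and let $\ell',r'$ denote endpoints in this representation. Every strict comparison in $\mathcal F$ between a left endpoint and a right endpoint also holds here, since $P$ determines it.

By Lemma 6, copies of short steps have length $\alpha$ and copies of long steps have length $\beta$. So a copy $I$ of a step $[p,q]$ has a well-defined displacement
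$$\delta(I)=\ell'(I)-\lambda(p)=r'(I)-\lambda(q).$$
For a wire $W$ with steps $e_0,e_1,\dots$, put $\delta(W)=\delta(e_0^{\pm})$.

Suppose that $e_i$ is linked at $p$ to $e_h$, where $h<i$. In $\mathcal F$, the endpoint of $e_i^+$ at $p$ lies to the right of the endpoint of $e_h^+$ at $p$. One is a left endpoint and the other a right endpoint. Hence $\delta(e_i^+)>\delta(e_h^+)$. Likewise $\delta(e_i^-)<\delta(e_h^-)$. By induction,
$$\delta(e^-)\le\delta(W)\le\delta(e^+)\quad\text{for every step }e\text{ of }W. \tag{3}$$

Choose $L_j$ if $v_j$ has length $\beta$, and $S_j$ otherwise. Let the chosen position be $[p,q]$, with left wire $W$ and right wire $W'$. By (L2), take a step $e$ of $W$ ending at $p$ and a step $\tilde e$ of $W'$ beginning at $q$.

If $L_j$ is chosen, the comparisons in $\mathcal F$ and (3) give
$$\lambda(p)+\delta(W)\le r'(e^+)<\ell'(v_j),\qquad r'(v_j)<\ell'(\tilde e^-)\le\lambda(q)+\delta(W').$$
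Since $r'(v_j)-\ell'(v_j)=\beta=\lambda(q)-\lambda(p)$, we get $\delta(W)<\delta(W')$.

If $S_j$ is chosen, they give
$$\ell'(v_j)<r'(e^-)\le\lambda(p)+\delta(W),\qquad \lambda(q)+\delta(W')\le\ell'(\tilde e^+)<r'(v_j).$$
Since $r'(v_j)-\ell'(v_j)=\alpha=\lambda(q)-\lambda(p)$, we get $\delta(W')<\delta(W)$.

So the numbers $\delta(W)$ meet all chosen demands, and Lemma 4 applies. ∎

### 3.6 The graph determines the order

**Lemma 8.** Every representation of $G(P)$, or its mirror image, represents $P$.

*Proof.* First, every member of $\mathcal F$ contains a clear integer. This is immediate for background intervals and switches. A step contained in a window would equal it by (L3), forcing $b=3a$. So each step contains a clear integer congruent to $5$ modulo $10$, and so do its copies.

Let $I_0=[N_0,N_0+a]$ and $I_1=[N_1-a,N_1]$. Let $\mathcal L(t)$ consist of the members of $\mathcal F$ with right endpoint less than $t$. Let $\mathcal R(t)$ consist of those with left endpoint greater than $t$.

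We claim that a nonempty $\mathcal L(t)$ induces a connected graph unless $t\in(z_j,z_j+2b)$ for some $j$. It contains $I_0$. We show by induction on the clear integer $p$ that every $I\in\mathcal L(t)$ containing $p$ lies in the component of $I_0$.

- If $p\le N_0+a$, then $I$ meets $I_0$.
- If $p$ is a finish, a background interval ending at $p$ belongs to $\mathcal L(t)$, meets $I$, and contains a smaller clear integer.
- Otherwise $p\in z_j-Z\subset(z_j,z_j+b)$ for some $j$. Then $t>z_j$, so $t\ge z_j+2b$. The background interval $[z_j,z_j+b]$ now has the same three properties.

Symmetrically, a nonempty $\mathcal R(t)$ is connected unless $t\in(z_j-2b,z_j)$ for some $j$.

Take any representation of $G(P)$, and let $I\prec J$ in $P$. Choose $t$ strictly between $I$ and $J$ in $\mathcal F$. The two exceptional sets are disjoint, so by symmetry assume that $\mathcal L(t)$ is connected.

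No member of $\mathcal L(t)$ is adjacent to $J$. So $I$ is drawn left of $J$ if and only if $I_0$ is. Next, $\mathcal R(N_0+a)$ is connected, contains $J$ and $I_1$, and contains no neighbour of $I_0$. So $I_0$ is drawn left of $J$ if and only if it is drawn left of $I_1$. The last condition does not depend on $I$ and $J$. ∎

## 4. Two lengths: Theorem 1 for $k=2$

We give a layout that is compatible with every pair $(\alpha,\beta)$. Let $a=60$ and $b=80$. For integers $t$ and $-2\le s\le3$, write
$$\langle t,s\rangle=70t+10s.$$
This number determines $t$ and $s$. All steps will be of the forms $\langle t,s\rangle\to\langle t+1,s-1\rangle$ (short) and $\langle t,s\rangle\to\langle t+1,s+1\rangle$ (long).

For occurrence $j$, put $t=12j$ and $z_j=70t+40$. Then
$$S_j=[\langle t,1\rangle,\langle t+1,0\rangle],\qquad L_j=[\langle t,0\rangle,\langle t+1,1\rangle].$$

An *$(s,s')$-zigzag* is a path through the nodes $\langle\tau,s\rangle$ for even $\tau$ and $\langle\tau,s'\rangle$ for odd $\tau$, where $\tau$ runs over a range of integers.

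**Variable wires.** The wire $U_x$ contains a $(3,2)$-zigzag and $V_x$ contains a $(-1,-2)$-zigzag, both over $0\le\tau\le12(3m+1)$. For each occurrence $j$ of the variable, with $t=12j$, add the following branches.

- If the literal is $x$, add $\langle t-1,2\rangle\to\langle t,1\rangle$ to $U_x$, and add $\langle t+1,0\rangle\to\langle t+2,-1\rangle$ to $V_x$.
- If the literal is $\neg x$, add $\langle t-2,-1\rangle\to\langle t-1,0\rangle\to\langle t,1\rangle$ to $V_x$, and add $\langle t+1,0\rangle\to\langle t+2,1\rangle\to\langle t+3,2\rangle$ to $U_x$.

**Clause wires.** Let $C$ have the occurrences $j,j+1,j+2$, and put $t=12j$.

- $C_1$ is the $(0,1)$-zigzag from $\langle t+1,1\rangle$ to $\langle t+12,0\rangle$.
- $C_2$ is the $(0,1)$-zigzag from $\langle t+13,1\rangle$ to $\langle t+24,0\rangle$.
- $C_0$ is the $(-2,-1)$-zigzag over $t-2\le\tau\le t+28$, together with the branches $\langle t-1,-1\rangle\to\langle t,0\rangle$ and $\langle t+25,1\rangle\to\langle t+26,0\rangle\to\langle t+27,-1\rangle$.

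Each branch attaches at an inner node of its zigzag, so every wire is connected under linking. Conditions (L1) and (L2) can be read from the lists. The windows have length $10$, which gives (L3). Each end of a position is a node of only one wire, which gives (L4).

For any $\alpha<\beta$, compatibility is witnessed by
$$\lambda(\langle t,s\rangle)=t\,\frac{\alpha+\beta}{2}+s\,\frac{\beta-\alpha}{2}.$$

The family $\mathcal F$ has $O(m^2)$ intervals, is computable in polynomial time, and uses the lengths $60,70,80$. By Lemmas 5, 7 and 8,
$$\Phi\text{ is satisfiable}\iff \mathrm{IC}(P)\le2\iff \mathrm{IC}(G(P))\le2 .$$
This proves Theorem 1 for $k=2$. The cases $k\ge3$ follow from Theorem 2(a), which we prove next.

## 5. More lengths and inapproximability: Theorem 2

Regard a *permutation* $\pi$ as a finite set with two linear orders. A *drawing* of $\pi$ is a pair of real functions $x,y$, strictly increasing in the first and second order respectively. Let $c(\pi)$ be the least number of distinct *differences* $y(v)-x(v)$ in a drawing. This is the count of a permutation introduced in [1].

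**Lemma 9.** From $\pi$ one can construct in polynomial time an interval order $P_\pi$ with $3|\pi|$ elements, covered by three antichains, such that
$$\mathrm{IC}(P_\pi)=\mathrm{IC}(G(P_\pi))=c(\pi).$$

*Proof.* Take a drawing. Add a large constant to $y$, so that $\max x<\min y$ and every difference exceeds both $\max x-\min x$ and $\max y-\min y$. Let $\mu$ be one of the differences. For each $v$, take the intervals
$$A_v=[x(v)-\mu,\,x(v)],\qquad M_v=[x(v),\,y(v)],\qquad B_v=[y(v),\,y(v)+\mu].$$
The intervals of each kind pairwise intersect, and every $A_u$ precedes every $B_v$. Moreover, $A_u\prec M_v$ if and only if $x(u)<x(v)$, and $M_u\prec B_v$ if and only if $y(u)<y(v)$. So the resulting order $P_\pi$ depends only on $\pi$. An optimal drawing gives $\mathrm{IC}(P_\pi)\le c(\pi)$.

In any representation of $G(P_\pi)$, the union of the $A$'s and the union of the $B$'s are disjoint intervals. Reflect so that the former is on the left. If $x(u)<x(v)$, then $M_v$ misses $A_u$ and meets $B_v$, so it lies to the right of $A_u$. Since $M_u$ meets $A_u$, we get $\ell(M_u)<\ell(M_v)$. Symmetrically, $y(u)<y(v)$ implies $r(M_u)<r(M_v)$. So the $M$'s give a drawing of $\pi$, and $c(\pi)\le\mathrm{IC}(G(P_\pi))$. ∎

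**Lemma 10.** Deciding whether $c(\pi)\le3$ is NP-hard.

*Proof.* Take $\mathcal F$ from Section 4 and break ties. Whenever a left endpoint and a right endpoint are consecutive, in either order, put a *marker* $g$ between them. Let $\pi$ be the permutation formed by the points $(\ell(I),r(I))$ for $I\in\mathcal F$ and the points $(g,g)$ for the markers. It depends only on the linear order of the endpoints.

If $\Phi$ is satisfiable, take the representation from Lemma 5 and break ties using the same numbering. This gives a drawing of $\pi$ with differences $0,60,80$.

For the converse, we first check that every marker lies inside two strictly nested intervals. All endpoints below $N_0+59$ are left endpoints, and one of them is close to $N_0+58$. The situation at $N_1$ is symmetric. So all markers lie in $(N_0+50,N_1-50)$.

The integers in windows are congruent to $0,\dots,10$ modulo $70$. Hence, for $p\equiv30$ or $60\pmod{70}$ with $N_0+30\le p\le N_1-80$, the intervals
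$$[p,p+60]\subset[p-10,p+70]$$
both belong to the background. The inner intervals cover $[N_0+30,N_1-20]$, and consecutive ones overlap by at least $20$. So every marker lies inside such a pair, also after ties are broken.

Now take a drawing $x,y$ of $\pi$ with at most three differences. A marker and its nested pair have strictly increasing differences. So all markers have the smallest difference. Translate $y$ to make it $0$.

Between any left endpoint and any right endpoint there is a marker $g$, and $x(g)=y(g)$. Therefore
$$r(I)<\ell(J)\ \Rightarrow\ y(I)<x(J),\qquad \ell(J)<r(I)\ \Rightarrow\ x(J)<y(I).$$
Taking $I=J$ shows that the intervals $[x(I),y(I)]$ have positive length. They represent $P$ with at most two lengths, so $\Phi$ is satisfiable. ∎

Let $\sigma[\tau]$ be the permutation on $\sigma\times\tau$ in which both orders are lexicographic.

**Lemma 11.** $c(\sigma[\tau])=c(\sigma)\,c(\tau)$.

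*Proof.* For the upper bound, take optimal drawings of $\sigma$ and $\tau$. For small $\eta>0$, put $x(u,v)=x(u)+\eta x(v)$ and $y(u,v)=y(u)+\eta y(v)$.

For the lower bound, take any drawing of $\sigma[\tau]$. For $u\in\sigma$, let $J_u$ be the smallest closed interval containing the differences of the block $\{u\}\times\tau$. It contains at least $c(\tau)$ distinct differences.

Every number in $J_u$ is the difference of a convex combination of points of that block. Choosing one convex combination from each block gives a drawing of $\sigma$. So every set meeting all the $J_u$ has at least $c(\sigma)$ elements.

For closed intervals on a line, the least size of a set meeting all of them equals the largest number of pairwise disjoint ones (Gallai). Hence $c(\sigma)$ of the $J_u$ are pairwise disjoint, and the drawing has at least $c(\sigma)c(\tau)$ differences. ∎

*Proof of Theorem 2.* By Lemma 9, it suffices to work with $c(\pi)$.

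(a) Add an element that is first in the first order and last in the second. Its difference exceeds all others, so $c$ increases by exactly one. Do this $k-3$ times to the permutation of Lemma 10.

(b) We amplify the gap by taking powers, in the standard way. Let $\pi$ come from Lemma 10, and let $\pi^t$ be its $t$-fold lexicographic power. By Lemma 11, $c(\pi^t)\le3^t$ if $\Phi$ is satisfiable and $c(\pi^t)\ge4^t$ otherwise. For fixed $t$, the construction is polynomial.

(c) Let $\Phi$ have $\nu$ variables and no repeated clauses, so that $|\pi|\le\nu^{O(1)}$. Take $t=\lceil\sqrt\nu\,\rceil$ and $n=3|\pi|^t$. Then $\log n=O(t\log\nu)$ and $\log\log n=\Omega(\log\nu)$. Hence $(4/3)^t>n^{\varepsilon/\log\log n}$ for an absolute constant $\varepsilon>0$. A polynomial-time approximation within this factor would decide $\Phi$ in time $n^{O(1)}=2^{o(\nu)}$. ∎

## 6. Two prescribed lengths: Theorem 3

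### 6.1 Non-integer ratios

Write $\rho=b/a$ in lowest terms, with $2\le a<b$. We construct a layout with nodes in $\frac12\mathbb Z$ and multiply all coordinates by $20$ at the end. Note that $b\ne3a$. Every layout is compatible with its own two lengths, so Lemmas 5, 7 and 8 then give NP-hardness for orders and for graphs.

A *path* is an increasing sequence of nodes with consecutive differences $a$ or $b$. Put $K=2b^3$.

**Lemma 12.** Let $p,p',q,q'$ be congruent modulo $1$, with $p\not\equiv p'$ and $q\not\equiv q'\pmod b$. Suppose that $\min(q,q')\ge\max(p,p')+K$. Then there are node-disjoint paths from $p$ to $q$ and from $p'$ to $q'$.

*Proof.* Translate so that the four numbers are integers. A long step preserves the residue modulo $b$. A short step advances it along the cycle $0,a,2a,\dots$, which contains all $b\ge3$ residues.

Place two tokens on different vertices of this cycle. A *move* advances one token to the next vertex, if that vertex is free. Some token can always move, and then the other can, so the pair can be rotated. By moving only one of the tokens, the distance from the first to the second can be given any value in $1,\dots,b-1$. So every placement is reachable from every other, in fewer than $b^2$ moves.

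Take such a sequence from the residues of $(p,p')$ to those of $(q,q')$. Assign the moves to consecutive half-open blocks of length $2b$, starting at $\max(p,p')$. For each move, the corresponding path takes a short step from its node in the first half of the block. All other steps are long. Within each block, and before and after the blocks, the two paths use disjoint sets of residues. ∎

Put $z_j=j(K+10b)$. A path *passes $z_j$ in slot $y$*, where $|y|\le a/2$, if it has the consecutive nodes $z_j+y-b$, $z_j+y$, $z_j+y+b$. Only the middle one lies in $L_j$.

**Variable wires.** Each variable wire is a path passing every centre. At $z_j$, the two wires of a variable $x$ use the following slots.

- If $x$ is the variable of occurrence $j$, the left wire of $S_j$ uses $-a/2$ and the right wire uses $a/2$.
- If the group of $x$ is later than that variable's group, they use $-a/2$ and $-a/2+1$.
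- If it is earlier, they use $a/2-1$ and $a/2$.

Lemma 12 joins these pieces disjointly between consecutive centres.

**Clause wires.** Let $C$ have the occurrences $j,j+1,j+2$. Choose $y\in\{0,\frac12\}$ with $y\equiv b/2\pmod1$. The wire $C_0$ contains a path passing these three centres in slot $y$. The wire $C_1$ is a path from $r(L_j)$ to $\ell(L_{j+1})$, and $C_2$ is a path from $r(L_{j+1})$ to $\ell(L_{j+2})$. Lemma 12 lets us choose these paths disjointly.

Put $w=z_j+y-K-2b$. Add to $C_0$ the step $[w-b,w]$ and paths from $w$ to $z_j+y-b$ and to $\ell(L_j)$. These two paths may intersect. Symmetrically, put $w'=z_{j+2}+y+K+2b$. Add the step $[w',w'+b]$ and paths to $w'$ from $z_{j+2}+y+b$ and from $r(L_{j+2})$.

All wires are connected under linking, and (L1)–(L3) hold by construction. Since $a\ge2$, the slots $y$, $-a/2+1$ and $a/2-1$ lie strictly between $-a/2$ and $a/2$. This gives (L4). The layout has polynomial size, which completes the hardness proof.

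### 6.2 Integer ratios: orders

Fix an integer $\rho\ge2$. As in [14, 4], we use difference constraints. The new point is that they can be split into pieces with polynomially many boundary states.

List the maximal antichains of the input order as $K_1,\dots,K_h$ from left to right. If $v$ belongs exactly to $K_i,\dots,K_j$, put $f(v)=2i$ and $g(v)=2j$. A representation with given positive lengths $|v|$ exists if and only if there are reals $c_1<\dots<c_{2h+1}$ with
$$c_{g(v)}-c_{f(v)}<|v|<c_{g(v)+1}-c_{f(v)-1}\qquad\text{for all }v. \tag{4}$$

Indeed, given a representation with distinct endpoints, take $c_{2i}$ interior to all intervals of $K_i$. Let $c_{2i+1}$ separate the intervals ending in $K_i$ from those beginning in $K_{i+1}$, and put $c_1,c_{2h+1}$ beyond all intervals. Conversely, (4) lets us place $v$ with its left end in $(c_{f(v)-1},c_{f(v)})$ and its right end in $(c_{g(v)},c_{g(v)+1})$.

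For lengths in $\{1,\rho\}$ we may also require
$$0<c_{i+1}-c_i<\rho+2, \tag{5}$$
because any longer gap can be shrunk to $\rho+1$ without violating (4).

Say that $v$ is *nested in* $u$ if $f(u)<f(v)$ and $g(v)<g(u)$. This forces $|v|=1$ and $|u|=\rho$. Reject if the forced lengths conflict. Call an element *free* if it belongs to no nested pair.

Sort the free elements lexicographically by $(f,g)$, as $w_1,\dots,w_N$. Both $f$ and $g$ are nondecreasing along this list. Put $X(v)=\{f(v)-1,\dots,g(v)+1\}$. Add dummies $w_0,w_{N+1}$ with $X(w_0)=\{1\}$ and $X(w_{N+1})=\{2h+1\}$.

**Splitting the system.** For $i<j$, let $X_{ij}$ be the set of indices from $\min X(w_i)$ to $\max X(w_j)$. Let $\Sigma_{ij}$ consist of (5) within $X_{ij}$, together with (4) for:

- every non-free $v$ with $X(v)\subseteq X_{ij}$, with its forced length;
- $w_{i+1},\dots,w_{j-1}$, with length $\rho$;
- $w_i$ and $w_j$, unless they are dummies, with length $1$.

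Suppose that the short free elements, together with the dummies, have indices $0=i_0<\dots<i_s=N+1$. Then the whole system (4), (5) is the union of the systems $\Sigma_{i_ti_{t+1}}$.

To check this for a non-free $v$, take the last $t<s$ with $\min X(w_{i_t})\le\min X(v)$. The element $w_{i_{t+1}}$ is either the final dummy, or begins after $v$ and is not nested in it. In both cases $X(v)\subseteq X_{i_ti_{t+1}}$.

Moreover, for $t\ge1$, the system $\Sigma_{i_ti_{t+1}}$ shares with the preceding systems exactly the variables indexed by $X(w_{i_t})$.

**Types.** The *type* of a tuple of reals with non-integer pairwise differences is the list of the floors of these differences. A type is described by strict linear inequalities.

If $w$ is short, then $c_{f(w)},\dots,c_{g(w)}$ increase and span less than $1$. So the type on $X(w)$ is determined by where its first and last points fall among the integer translates of the other points. By (5), there are $O(\rho^2h^2)$ possibilities, and they can be listed. Each dummy has one type.

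Form a digraph on the pairs $(i,\tau)$, where $\tau$ is one of these types on $X(w_i)$. For $i<j$, draw an arc $(i,\tau)\to(j,\tau')$ if $\Sigma_{ij}$ has a solution with these two types. Each arc is tested by linear programming. We claim that a representation exists if and only if there is a path from the first dummy to the last.

A solution of (4), (5) can be perturbed so that all differences are non-integers. It then gives such a path.

Conversely, suppose that two tuples $(p_i)$ and $(q_i)$ have the same type. The map $p_i+n\mapsto q_i+n$, for $n\in\mathbb Z$, is increasing. It extends piecewise linearly to an increasing bijection $\varphi$ of $\mathbb R$ with $\varphi(x+1)=\varphi(x)+1$. Such a map preserves every inequality $x-y<n$ with $n\in\mathbb Z$. Since $\rho$ is an integer, it preserves all our constraints and types.

Given a path, we can therefore transform the solution for each successive arc so that it agrees with the preceding ones on their shared variables. This gives a solution of the whole system. The claim follows, and the algorithm is polynomial.

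### 6.3 Integer ratios: graphs

Components can be treated separately, so let $G$ be a connected, non-complete interval graph. The orders $P$ with $G(P)=G$ correspond to the *consecutive orderings* of the maximal cliques, those in which the cliques containing each vertex are consecutive [6].

By Booth and Lueker [3], these orderings are the leaf orders of a PQ-tree. The children of a P-node may be permuted arbitrarily, and those of a Q-node may be reversed.

**Lemma 13.** If two consecutive orderings have the same first clique and the same last clique, then both or neither have a representation with lengths in $\{1,\rho\}$.

*Proof.* We first transform one ordering into the other, through consecutive orderings, by reversing blocks that contain neither end clique. Process the PQ-tree from the root downwards.

- A Q-node above an end clique already has the correct orientation.
- Any other Q-node is corrected, if necessary, by reversing the block of all its leaves.
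- At a P-node, the children containing an end clique are already in place. The others can be sorted by repeatedly reversing the block of leaves of two adjacent children.

So it suffices to consider one reversal, of a block $K_p,\dots,K_q$ with $1<p<q<h$.

Both orderings are consecutive. Hence the range of cliques of any vertex misses the block, contains it, or is properly contained in it. Let $M$ be the set of vertices of the last kind.

By connectivity, there are vertices $u\in K_{p-1}\cap K_p$ and $w\in K_q\cap K_{q+1}$. Both of their ranges contain the block. Every vertex of $M$ is nested in $u$ or in $w$, so it has length $1$ in any representation with lengths in $\{1,\rho\}$.

Given such a representation, reflect the intervals of $M$ within their convex hull $[A,B]$. Vertices whose range misses the block lie outside $[A,B]$. Vertices whose range contains the block meet the extreme intervals $[A,A+1]$ and $[B-1,B]$, so they meet every unit interval in $[A,B]$. Thus the reflection reverses the order relations within $M$ and changes no others. It represents the ordering with the block reversed. ∎

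For each pair of distinct maximal cliques, find one consecutive ordering with these two ends, if there is one. This is a consecutive-ones test [3], in which we also require the complement of each chosen clique, in the set of all cliques, to be consecutive. Run the algorithm of Section 6.2 on the resulting $O(h^2)$ orders. By Lemma 13, $G$ has a representation with lengths in $\{1,\rho\}$ if and only if one of these orders does. This completes the proof of Theorem 3. ∎
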